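\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{con}{Conjecture}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The list-color function threshold of graphs\\ without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(G,k)$ and $P_l(G,k)$ be the chromatic polynomial and the list-color function of a graph $G$, and let $\tau(G)$ be the least integer $r\ge\chi(G)$ such that they agree for all $k\ge r$. We show that for every $g\ge5$, the largest value of $\tau(G)$ among graphs of maximum degree at most $\Delta$ and girth at least $g$ is
$\Delta-\Theta(\Delta/\ln\Delta)$, uniformly in $g$.
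The upper bound holds whenever any two vertices have at most $\Delta/(\ln\Delta)^9$ common neighbors, and the lower bound is attained by $3$-colorable graphs. Consequently, $\tau(G)$ can exceed the list-chromatic number by $(1-o(1))\Delta$. We also construct bipartite graphs of arbitrarily large girth with $\tau(G)>0.8\Delta$.
\end{abstract}

\section{Introduction}\label{sec1}

All graphs in this article are finite and simple, and $[k]:=\{1,\dots,k\}$. The {\it chromatic polynomial} $P(G,k)$ counts the proper colorings of $G$ with colors in $[k]$. A {\it $k$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of $k$ colors, and $P(G,L)$ counts the proper colorings in which every vertex takes a color from its list. The {\it list-color function} $P_l(G,k)$, due to Kostochka and Sidorenko~\cite{KS}, is the minimum of $P(G,L)$ over all $k$-assignments $L$. The {\it list-chromatic number} $\chi_l(G)$ is the least $k$ with $P_l(G,k)>0$. The {\it list-color function threshold} $\tau(G)$ is the least $r\ge\chi(G)$ such that $P_l(G,k)=P(G,k)$ for all $k\ge r$.

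Donner~\cite{Donner} proved that $\tau(G)$ is finite. Bounds in terms of the number of vertices or edges were given by Thomassen~\cite{Thom}, by Wang, Qian and Yan~\cite{WQY}, and by Dong and Zhang~\cite{DZ}, who proved $\tau(G)\le |E(G)|-1$ for $|E(G)|\ge4$ and conjectured a bound linear in the order or in the maximum degree $\Delta$. Recently, Zhang and Dong~\cite{ZD} confirmed this with $\tau(G)\le\lceil 23.41\Delta\rceil$, and Zhao, Yan and Lu~\cite{ZYL} showed that the largest threshold of a graph with $m$ edges is $\Theta(m/\ln m)$.

Complete graphs have $\tau(G)=\Delta+1$, but only because they cannot be colored with fewer colors. The underlying question, raised by Thomassen~\cite{Thom}, is how far $\tau(G)$ can lie above $\chi_l(G)$. Kaul et al.~\cite{Kaul} obtained a gap of order $\sqrt\Delta$ from $K_{2,\Delta}$. The largest gap in the literature known to us has order $\Delta/\ln\Delta$ and comes from $K_{3,\Delta}$~\cite{ZYL}. Graphs without short cycles are a natural place to study this question, since triangle-free graphs satisfy $\chi_l(G)\le(1+o(1))\Delta/\ln\Delta$~\cite{Molloy}. The results above leave open whether $\tau(G)=O(\Delta/\ln\Delta)$ for these graphs as well.

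In this article, we determine the largest threshold for every girth $g\ge 5$, including the order of its second term. The first result shows that fewer than $\Delta$ colors suffice. Its conclusion has the form of the inequality proved in~\cite{ZD} for $k\ge23.41\Delta$.

\begin{theo}\label{th1}
There are constants $\gamma>0$ and $\Delta_0$ with the following property. Let $\Delta\ge\Delta_0$, and let $G=(V,E)$ be a graph of maximum degree at most $\Delta$ in which any two vertices have at most $\Delta/(\ln\Delta)^9$ common neighbors. Then, for any $k$-assignment $L$ of $G$ with $k\ge\Delta-\gamma\Delta/\ln\Delta$,
\[
P(G,L)\ge P(G,k)\exp\Big(\frac{\gamma}{k^2}\sum_{uv\in E}|L(u)\setminus L(v)|\Big)>0 .
\]
\end{theo}

Apart from the value of $\gamma$, this range of $k$ is best possible, however large the girth is.

\begin{theo}\label{th2}
Let $g\ge3$, let $k\ge4$ be even, and let $\Delta\ge k+2$ satisfy
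\[
(\Delta-k-1)\lfloor\log_2k\rfloor>4(\Delta-2).
\]
Then there is a $3$-colorable graph $G$ of maximum degree at most $\Delta$ and girth at least $g$ with $P_l(G,k)<P(G,k)$.
\end{theo}

Let $\tau_g(\Delta)$ be the maximum of $\tau(G)$ over all graphs of maximum degree at most $\Delta$ and girth at least $g$. If $g\ge5$, then two vertices have at most one common neighbor, so Theorem~\ref{th1} applies. As $3/\ln2>4$, Theorem~\ref{th2} applies for large $\Delta$ to the least even $k\ge\Delta-3\Delta/\ln\Delta$. This gives our main conclusion.

\begin{cor}\label{cor1}
For all sufficiently large $\Delta$ and all $g\ge5$,
\[
\Delta-\frac{3\Delta}{\ln\Delta}<\tau_g(\Delta)\le\Big\lceil\Delta-\frac{\gamma\Delta}{\ln\Delta}\Big\rceil .
\]
In particular, there are graphs of maximum degree at most $\Delta$ and arbitrarily large girth with $\tau(G)-\chi_l(G)\ge\Delta-O(\Delta/\ln\Delta)$.
\end{cor}

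A linear lower bound holds even for bipartite graphs.

\begin{theo}\label{th3}
For all sufficiently large $\Delta$ and all $g\ge3$, there is a bipartite graph $G$ of maximum degree at most $\Delta$ and girth at least $g$ with $\tau(G)>0.8\Delta$.
\end{theo}

Both bounds in Corollary~\ref{cor1} come from the same balance, which we describe informally. Write $\Delta=(1+\eta)k$, and label the colors of each list by $1,\dots,k$. On an edge $uv$, each color of $L(u)\setminus L(v)$ adds about $k^{-2}$ to $\ln P(G,L)$. Each label that names different colors at $u$ and $v$ can subtract about $\eta k^{-2}$. In the worst case, one differing color forces about $\ln k$ differing labels. So the transition occurs when $\eta\ln k$ is of constant order.

In Section~\ref{sec2}, we give the two logarithmic estimates for labelings. In Section~\ref{sec3}, we estimate the joint distribution of two colors in a random coloring, and in Section~\ref{sec4} we deduce Theorem~\ref{th1}. In Section~\ref{sec5}, we find a sufficient condition for the existence of graphs of large girth with $P_l(G,k)<P(G,k)$. It is applied in Section~\ref{sec6} to prove Theorems~\ref{th2} and~\ref{th3}. Section~\ref{sec7} contains two conjectures.

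\section{Upper and lower bounds for labelings of lists}\label{sec2}

A {\it labeling} of a $k$-set $S$ is a bijection $\phi_S:[k]\to S$. When labelings of $S$ and $T$ are given, let
\[
d(S,T):=|\{i\in[k]:\phi_S(i)\ne\phi_T(i)\}|.
\]
Then $d$ satisfies the triangle inequality, and $d(S,T)\ge|S\setminus T|$.

This quantity is the switching cost studied in memoryless worker-task assignment and history-independent allocation~\cite{BKPTW,Kus}. Logarithmic bounds are known in that setting; the lower bound, obtained by summing over scales, is due to Li, Liang, Yu and Zhou~\cite{LLYZ}. We include short proofs of the exact forms that we need. The first uses min-wise hashing~\cite{BCFM}.

\begin{lem}\label{le-up}
For any finite set $C$, there is a random choice of labelings of its $k$-subsets such that $\Ex\, d(S,T)\le2|S\setminus T|\ln(k+1)$ for all $S$ and $T$.
\end{lem}

\begin{proof}
Take $k$ independent uniformly random linear orders of $C$. For $i=1,\dots,k$, let $\phi_S(i)$ be the first element of $S\setminus\phi_S([i-1])$ in the $i$-th order. By the triangle inequality, we may assume that $|S\setminus T|=1$.

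Suppose that before some step the unlabeled parts $S'$ and $T'$ have size $r$, and that $|S'\setminus T'|\le1$. The same element is chosen in both sets unless the first element of $S'\cup T'$ lies outside $S'\cap T'$, which has probability at most $2/(r+1)$. If that element is in $S'\setminus T'$, say, then both new unlabeled parts are $(r-1)$-subsets of $T'$. Hence the condition $|S'\setminus T'|\le1$ persists in every case, and
$\Ex\, d(S,T)\le\sum_{r=1}^k2/(r+1)\le2\ln(k+1)$.
\end{proof}

\begin{lem}\label{le-low}
For any labelings of the $k$-subsets of $[2k]$, the average of $d(S,T)$ over all pairs with $|S\setminus T|=1$ is at least $1+\frac14\lfloor\log_2k\rfloor$.
\end{lem}

\begin{proof}
Let $d_j$ be the average over all pairs with $|S\setminus T|=j$. For $2j\le k$, choose $(S,T)$ uniformly subject to $|S\setminus T|=2j$. Form $U$ by adding to $S\cap T$ independent uniform $j$-subsets of $S\setminus T$ and of $T\setminus S$. By symmetry, $d(S,U)$ and $d(U,T)$ both have mean $d_j$.

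Draw an arc from $\phi_S(i)$ to $\phi_T(i)$ for each label $i$ counted by $d(S,T)$. These arcs form disjoint directed cycles and $2j$ directed paths from $S\setminus T$ to $T\setminus S$. With probability $1/4$, neither end of a given path is in $U$. If this path has $\ell$ arcs, then $\phi_U$ cannot send all their $\ell$ labels to its $\ell-1$ inner vertices. So one of these labels $i$ has $\phi_U(i)\notin\{\phi_S(i),\phi_T(i)\}$, and is counted by both $d(S,U)$ and $d(U,T)$. Every other label counted by $d(S,T)$ is counted by at least one of them. Therefore $2d_j\ge d_{2j}+j/2$, that is,
\[
\frac{d_j}{j}\ge\frac{d_{2j}}{2j}+\frac14 .
\]
Apply this for $j=1,2,4,\dots$, and use $d_j\ge j$ at the last step.
\end{proof}

\section{Estimates for random colorings of covers}\label{sec3}

Throughout this section, $k$ is larger than a suitable absolute constant, $0\le\eta\le1/100$, and $\delta:=2/(\ln k)^9$. The graph $G$ has maximum degree at most $(1+\eta)k$, and any two of its vertices have at most $\delta k$ common neighbors. These assumptions pass to subgraphs. All implied constants are absolute.

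We use the language of correspondence coloring~\cite{DP}. The {\it sites} of a vertex $v$ are the pairs $(v,c)$ with $c\in[k]$. A {\it cover} of $G$ specifies, for each edge $uv$, a matching between the sites of $u$ and those of $v$. Matched sites are called {\it adjacent}, written $(u,b)\sim(v,c)$. The cover is {\it full} if all its matchings are perfect. A {\it coloring} is a map $\sigma:V(G)\to[k]$ such that no two of the {\it chosen} sites $(v,\sigma(v))$ are adjacent.

Fix a cover, and let $Z(H)$ be the number of colorings of its restriction to a subgraph $H$. Given a coloring of $G$ or of $G-v$, let $A_v$ be the set of colors $c$ such that $(v,c)$ has no chosen neighbor, and let $a_v:=|A_v|$. The first lemma uses the counting method of Rosenfeld~\cite{Ros}, in the way of~\cite{HP,Mar}.

\begin{lem}\label{le-av}
For every vertex $v$, we have $Z(G)\ge\frac k4Z(G-v)>0$. Moreover, in a uniformly random coloring of $G$, $\Pb(a_v<k/4)\le k^{-5}$.
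\end{lem}

\begin{proof}
We use induction on $|V(G)|$, the graph with no vertices having one coloring. Let $\sigma$ be a uniformly random coloring of $G-v$. For $u\in N(v)$, let $B_u$ be the set of colors $b$ such that $(u,b)$ is adjacent to no chosen site of a vertex outside $N(v)$. Put $\epsilon:=2^{-302}$, and call $u$ {\it poor} if $|B_u|\le\epsilon k$. For $U\subseteq N(v)$, the probability that all vertices of $U$ are poor is at most
\[
(\epsilon k)^{|U|}\,\frac{Z(G-v-U)}{Z(G-v)}\le(4\epsilon)^{|U|},
\]
by induction. So the probability of having at least $k/100$ poor vertices is at most $2^{2k}(4\epsilon)^{k/100}=2^{-k}$.

Now condition on the colors outside $N(v)$ and on the colors of the poor vertices, and assume that fewer than $k/100$ vertices are poor. Let $u_1,\dots,u_r$ be the other neighbors of $v$. Given all other colors, $\sigma(u_i)$ is uniform on a subset of $B_{u_i}$ that omits at most $\delta k$ colors. Hence its law given $\sigma(u_1),\dots,\sigma(u_{i-1})$ is within total variation distance $\delta/\epsilon=o(1)$ of the uniform law on $B_{u_i}$. We can thus couple the colors $\sigma(u_i)$, one at a time, with independent uniform colors $b_i\in B_{u_i}$, so that each step fails with conditional probability $o(1)$. By Azuma's inequality, with probability $1-e^{-\Omega(k)}$ there are fewer than $k/100$ failures.

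Let $Y$ count the sites of $v$ adjacent to none of the sites $(u_i,b_i)$, and let $p_{ic}:=\Pb((u_i,b_i)\sim(v,c))$. Then $p_{ic}\le1/(\epsilon k)$ and $\sum_cp_{ic}\le1$. By the AM--GM inequality,
\[
\Ex Y=\sum_{c}\prod_i(1-p_{ic})\ge k\,e^{-(1+o(1))r/k}\ge0.36k .
\]
Changing one $b_i$ changes $Y$ by at most one, so $Y\ge0.35k$ with probability $1-e^{-\Omega(k)}$. Altogether, $a_v\ge0.33k$ with probability $1-e^{-\Omega(k)}$, and therefore $Z(G)/Z(G-v)=\Ex a_v\ge k/4$.

Finally, passing to a uniform coloring of $G$ multiplies the probability of each coloring of $G-v$ by $a_v/\Ex a_v\le4$. The second assertion follows.
\end{proof}

For the rest of this section, $\sigma$ is a uniformly random coloring of $G$. Define the random variables
\[
\xi_v(c):=\frac{k\,\mathbf 1[c\in A_v]}{\max\{a_v,k/4\}},\qquad
y_v(c):=\frac1k\sum_{(u,b)\sim(v,c)}\xi_u(b),
\]
\[
\nu_v:=\frac1k\sum_{c\in[k]}e^{-y_v(c)},\qquad
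x_v(c):=\frac{e^{-y_v(c)}}{\nu_v}.
\]
We have $0\le\xi_v(c)\le4$ and $\sum_c\xi_v(c)\le k$. Thus $0\le y_v(c)\le5$ and $\frac1k\sum_cy_v(c)\le1+\eta$. Jensen's inequality gives
\begin{equation}\label{eq-range}
e^{-1-\eta}\le\nu_v\le1,\qquad e^{-5}\le x_v(c)\le3 .
\end{equation}
The next lemma is a Poisson approximation, similar in spirit to the local uniformity properties in~\cite{Hayes}.

\begin{lem}\label{le-two}
For any distinct vertices $u,v$ and any $b,c\in[k]$,
\begin{equation}\label{eq-cov}
\Ex\big[(\xi_u(b)-x_u(b))(\xi_v(c)-x_v(c))\big]=O(\sqrt\delta).
\end{equation}
If $u$ and $v$ are not adjacent, then also
\begin{equation}\label{eq-pair}
k^2\,\Pb(\sigma(u)=b,\ \sigma(v)=c)=\Ex[x_u(b)x_v(c)]+O(\sqrt\delta).
\end{equation}
\end{lem}

\begin{proof}
Let $U:=(N(u)\cup N(v))\setminus\{u,v\}$. Each vertex of $U$ has at most $2\delta k$ neighbors in $U$. For $z\in U$, let $B_z\supseteq A_z$ be the set of colors $i$ such that $(z,i)$ is adjacent to no chosen site of a vertex outside $U$. By Lemma~\ref{le-av}, each site is chosen with probability $O(1/k)$, and with probability $1-O(1/k)$ the following both hold:
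\begin{itemize}
\item $|B_z|\ge k/4$ for all $z\in U$;
\item $(u,b)\not\sim(v,\sigma(v))$ and $(v,c)\not\sim(u,\sigma(u))$.
\end{itemize}
These conditions depend only on the colors outside $U$. Fix such colors satisfying them, and write $\Pb'$ and $\Ex'$ for the conditional probability and expectation. Call $(z,i)$ {\it open} if $z\in U$ and $i\in B_z$.

Let $\Gamma$ be a set of open sites with at most two sites of each vertex. We claim that
\begin{equation}\label{eq-void}
\Pb'(\text{no site of $\Gamma$ is chosen})=\exp\Big(-\sum_{(z,i)\in\Gamma}\frac1{|B_z|}\Big)+O(\delta).
\end{equation}
Indeed, condition further on no site of some $\Gamma_0\subseteq\Gamma$ being chosen. For each $z\in U$, given all other colors, $\sigma(z)$ is uniform on a subset of $B_z$ that omits at most $2\delta k+2$ colors. So each open site is chosen with probability at most $5/k$, and has a chosen neighbor with probability at most $10\delta$. Hence an open site $(z,i)\notin\Gamma_0$ is chosen with probability $(1+O(\delta))/|B_z|$. Exposing the sites of $\Gamma$ one at a time proves (\ref{eq-void}), since the sum there is $O(1)$.

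For $w\in\{u,v\}$ and $j\in[k]$, let $\Gamma_w(j)$ be the set of open sites adjacent to $(w,j)$, and let $I_w(j)$ indicate that none of them is chosen. Put
\[
\bar y_w(j):=\sum_{(z,i)\in\Gamma_w(j)}\frac1{|B_z|},\qquad
\bar\nu_w:=\frac1k\sum_je^{-\bar y_w(j)},\qquad
\bar x_w(j):=\frac{e^{-\bar y_w(j)}}{\bar\nu_w}.
\]
These numbers are fixed by the conditioning. As in (\ref{eq-range}), $\bar\nu_w\ge e^{-1-\eta}>1/4$. For $(w,j)\ne(w',j')$, the sets $\Gamma_w(j)$ and $\Gamma_{w'}(j')$ are disjoint if $w=w'$, and share at most $\delta k$ sites otherwise. By (\ref{eq-void}),
\begin{equation}\label{eq-I}
\begin{aligned}
\Ex' I_w(j)&=e^{-\bar y_w(j)}+O(\delta),\\
\Ex'[I_w(j)I_{w'}(j')]&=e^{-\bar y_w(j)-\bar y_{w'}(j')}+O(\delta).
\end{aligned}
\end{equation}
As $a_w$ differs from $\sum_jI_w(j)$ by at most one, (\ref{eq-I}) yields $\Ex'(a_w/k-\bar\nu_w)^2=O(\delta)$. For $(w,j)\in\{(u,b),(v,c)\}$ we have $I_w(j)=\mathbf 1[j\in A_w]$, and hence
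\begin{equation}\label{eq-xi}
\Ex'\,|\xi_w(j)-I_w(j)/\bar\nu_w|=O(\sqrt\delta).
\end{equation}

Next, for an open site $(z,i)$ we have $\Pb'(i\notin A_z)\le10\delta$ and $|B_z|-2\delta k\le a_z\le|B_z|$. So $\Ex'\big|\xi_z(i)-k/|B_z|\big|=O(\delta)$. The other sites of vertices in $U$ have $\xi_z(i)=0$, and the edge $uv$, if present, contributes at most $4/k$ to $y_w(j)$. Thus $\Ex'|y_w(j)-\bar y_w(j)|=O(\delta)$ for every $j$, which implies that
\begin{equation}\label{eq-x}
\Ex'\,|x_w(j)-\bar x_w(j)|=O(\delta).
\end{equation}

All variables in (\ref{eq-xi}) and (\ref{eq-x}) are bounded. Substituting these approximations and using (\ref{eq-I}), we obtain (\ref{eq-cov}) with $\Ex'$ in place of $\Ex$, and also
\[
\Ex'[\xi_u(b)\xi_v(c)]=\bar x_u(b)\bar x_v(c)+O(\sqrt\delta)=\Ex'[x_u(b)x_v(c)]+O(\sqrt\delta).
\]
Removing the conditioning adds an error of $O(1/k)$. This proves (\ref{eq-cov}).

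If $u$ and $v$ are not adjacent, then, given all other colors, $\sigma(u)$ and $\sigma(v)$ are independent and uniform on $A_u$ and $A_v$. By Lemma~\ref{le-av}, the left side of (\ref{eq-pair}) is $\Ex[\xi_u(b)\xi_v(c)]+O(k^{-3})$, and (\ref{eq-pair}) follows.
\end{proof}

We now show that in a full cover $x_v(c)$ depends little on $c$. Measuring differences after taking square roots is an idea from the study of spatial mixing on trees; see~\cite{CLMM}. In our range the recursion need not be a contraction, so we keep its next term.

\begin{lem}\label{le-flat}
If the cover is full, then $\Ex(x_v(c)-x_v(c'))^2=O(\eta+\delta^{1/8})$ for all $v\in V(G)$ and $c,c'\in[k]$.
\end{lem}

\begin{proof}
For $0\le r\le2$, the derivative of $e^{(1-r^2)/2}$ has absolute value
\[
re^{(1-r^2)/2}\le e^{-(r-1)^2/2}\le1-\frac{(r-1)^2}4 .
\]
The integral of the last expression over an interval of length $\ell$ is at most $\ell(1-\ell^2/48)$. Hence, for $s,s'\in[0,2]$,
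\begin{equation}\label{eq-cubic}
e\,\big(e^{-s^2/2}-e^{-s'^2/2}\big)^2\le(s-s')^2-\frac{(s-s')^4}{48}.
\end{equation}

Choose $v,c,c'$ to maximize $W:=\Ex\big(\sqrt{x_v(c)}-\sqrt{x_v(c')}\big)^2$. By (\ref{eq-range}), $W\le3$, and it suffices to prove that $W=O(\eta+\delta^{1/8})$. As the cover is full, each $u\in N(v)$ has unique colors $b_u,b'_u$ with $(u,b_u)\sim(v,c)$ and $(u,b'_u)\sim(v,c')$. Define $s,s'\in[0,2]$ by
\[
s^2=\frac1k\sum_{u\in N(v)}x_u(b_u),\qquad s'^2=\frac1k\sum_{u\in N(v)}x_u(b'_u).
\]
The triangle inequality for the Euclidean norm gives
$(s-s')^2\le\frac1k\sum_u\big(\sqrt{x_u(b_u)}-\sqrt{x_u(b'_u)}\big)^2$.
Thus $W':=\Ex(s-s')^2\le(1+\eta)W$.

Expanding the square and applying (\ref{eq-cov}) to the off-diagonal terms, we get $\Ex(y_v(c)-s^2)^2=O(\sqrt\delta)$. The same holds for $y_v(c')-s'^2$. By (\ref{eq-range}), (\ref{eq-cubic}) and Jensen's inequality,
\begin{align*}
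W&\le e^{1+\eta}\,\Ex\big(e^{-s^2/2}-e^{-s'^2/2}\big)^2+O(\delta^{1/4})\\
&\le e^{\eta}\Big(W'-\frac{W'^2}{48}\Big)+O(\delta^{1/4})
\le(1+3\eta)W-\frac{W^2}{48}+O(\delta^{1/4}),
\end{align*}
where the last step uses that $t-t^2/48$ increases on $[0,24]$. So $W^2\le144\eta W+O(\delta^{1/4})$, and the result follows.
\end{proof}

\section{Proving Theorem~\ref{th1}}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $0<\gamma\le e^{-13}$ be a constant to be fixed below. If $\Delta_0$ is large, then $G$ satisfies the assumptions of Section~\ref{sec3} with $\eta:=2\gamma/\ln k$. The {\it identity cover}, in which $(u,b)\sim(v,b)$ for all $uv\in E$ and $b\in[k]$, has $P(G,k)$ colorings. So $P(G,k)>0$ by Lemma~\ref{le-av}.

Fix an orientation of each edge. For $f=uv\in E$, let $\alpha(f):=|L(u)\setminus L(v)|$. By Lemma~\ref{le-up}, the lists can be labeled so that the sets $J_f:=\{b:\phi_{L(u)}(b)\ne\phi_{L(v)}(b)\}$ satisfy
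\begin{equation}\label{eq-lab}
\sum_{f\in E}|J_f|\le2\ln(k+1)\sum_{f\in E}\alpha(f).
\end{equation}
Let $M_L$ be the cover in which, for $uv\in E$, we have $(u,b)\sim(v,c)$ exactly when $\phi_{L(u)}(b)=\phi_{L(v)}(c)$. It has $P(G,L)$ colorings. Add $\alpha(f)$ pairs to the matching of each edge $f=uv$ to obtain a full cover $M^*$. In $M^*$ we have $(u,b)\sim(v,\pi_f(b))$, where $\pi_f$ is a permutation of $[k]$ fixing every label outside $J_f$.

We first pass from the identity cover to $M^*$, changing one edge at a time. When $f=uv$ is changed, let $r(b,c)$ be the probability that $\sigma(u)=b$ and $\sigma(v)=c$ in a uniform coloring of the current cover restricted to $G-f$. This restriction is a full cover of $G-f$. The change multiplies the number of colorings of $G$ by
\begin{equation}\label{eq-ratio}
\frac{1-\sum_br(b,\pi_f(b))}{1-\sum_br(b,b)}.
\end{equation}
Both sums are $O(1/k)$ by (\ref{eq-range}) and (\ref{eq-pair}). Since $\pi_f$ permutes $J_f$, we have $\sum_{b\in J_f}(x_v(\pi_f(b))-x_v(b))=0$, where the variables refer to $G-f$. Therefore, by (\ref{eq-pair}),
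\begin{align*}
&k^2\sum_{b\in J_f}\big(r(b,\pi_f(b))-r(b,b)\big)\\
&\qquad=\sum_{b\in J_f}\Ex\big[(x_u(b)-x_u(1))(x_v(\pi_f(b))-x_v(b))\big]+O(|J_f|\sqrt\delta).
\end{align*}
By the Cauchy--Schwarz inequality and Lemma~\ref{le-flat}, this is $O(|J_f|(\eta+\delta^{1/8}))$. So the logarithm of (\ref{eq-ratio}) is $O(|J_f|(\eta+\delta^{1/8})/k^2)$.

We next pass from $M^*$ to $M_L$, deleting the added pairs one at a time. With $r$ defined as before for the current cover, deleting the pair $(u,b)\sim(v,c)$ on $f=uv$ creates $r(b,c)Z(G-f)\ge r(b,c)Z(G)$ new colorings. The estimates (\ref{eq-range}) and (\ref{eq-pair}) hold for all covers, and they give $r(b,c)\ge e^{-11}/k^2$. So each deletion adds at least $e^{-12}/k^2$ to the logarithm of the number of colorings.

Combining the two stages with (\ref{eq-lab}), we obtain
\[
\ln\frac{P(G,L)}{P(G,k)}\ge\frac1{k^2}\Big(e^{-12}-C(\eta+\delta^{1/8})\ln k\Big)\sum_{f\in E}\alpha(f)
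\]
for an absolute constant $C$. Here $\eta\ln k=2\gamma$ and $\delta^{1/8}\ln k\to0$. If $\gamma$ is small enough and $\Delta_0$ is large enough, then the expression in the large parentheses is at least $e^{-13}\ge\gamma$.
\end{proof}

\section{A sufficient condition for $P_l(G,k)<P(G,k)$}\label{sec5}

In this section, we fix an even integer $k\ge4$ and integers $D>k$ and $g\ge3$. Implied constants may depend on them. We use large bipartite graphs as building blocks and join them by a few edges, as in the hardness reductions of Sly~\cite{Sly} and of Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}.

A vector with entries $\pm1$ is {\it balanced} if its entries sum to zero. Let $\B$ be the set of balanced vectors indexed by $[k]$. For a probability distribution $\mu$ on $\{(i,j)\in[k]^2:i\ne j\}$ with marginals $\mu^+$ and $\mu^-$, let
\[
\psi(\mu):=D\,h(\mu)-(D-1)\big(h(\mu^+)+h(\mu^-)\big),
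\]
where $h$ is the entropy with natural logarithms. The pairs $(\mu^+,\mu^-)$ arising from maximizers of $\psi$ are the {\it dominant phases} for $k$-colorings of a random $D$-regular bipartite graph. We need their classification.

\begin{theo}[{\cite[Theorem 1.6]{GSV}}]\label{th-gsv}
For even $k\ge4$ and $D>k$, there is $\theta=\theta(k,D)\in(0,1]$ such that the dominant phases are exactly the pairs
$\big(\frac{\mathbf 1+\theta s}k,\frac{\mathbf 1-\theta s}k\big)$ with $s\in\B$, where $\mathbf 1$ is the all-ones vector.
\end{theo}

The following estimate is derived from the matrix norm formulation in~\cite{GSV}. We put $\artanh1:=\infty$.

\begin{lem}\label{le-theta}
$\dfrac{\artanh\theta}{\theta}\ge\dfrac{D-1}{k-1}$, and $\theta^2\ge\dfrac{D-k}{D-1}$.
\end{lem}

\begin{proof}
We may assume that $\theta<1$. Let $p:=D/(D-1)$, and for nonzero nonnegative vectors $R,C$ let
$\Phi(R,C):=\sum_{i\ne j}R_iC_j/(\|R\|_p\|C\|_p)$.
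Given $\mu$, take $R_i=(\mu_i^+)^{1/p}$ and $C_j=(\mu_j^-)^{1/p}$. By Jensen's inequality,
\[
\psi(\mu)=D\sum_{i\ne j}\mu_{ij}\ln\frac{R_iC_j}{\mu_{ij}}\le D\ln\Phi(R,C).
\]
Conversely, if $\|R\|_p=\|C\|_p=1$ and $\Phi(R,C)>0$, then the distribution $\mu_{ij}=R_iC_j/\Phi(R,C)$ satisfies
\[
\psi(\mu)=D\ln\Phi(R,C)+(D-1)\sum_i\Big(\mu_i^+\ln\frac{\mu_i^+}{R_i^p}+\mu_i^-\ln\frac{\mu_i^-}{C_i^p}\Big)\ge D\ln\Phi(R,C).
\]
Thus the pair $(R,C)$ obtained from a dominant phase maximizes $\Phi$. It is proportional to $(\mathbf 1+ts,\mathbf 1-ts)$ for some $0<t<\theta$. On pairs of this form, $\Phi$ is a constant multiple of
\[
\frac{k-1+t^2}{\big((1+t)^p+(1-t)^p\big)^{2/p}}.
\]
Setting the logarithmic derivative to zero gives $\frac{t}{k-1+t^2}=\frac{w}{1+tw}$, where $w:=\tanh\frac{\artanh t}{D-1}$. Hence $w=t/(k-1)$, and
\[
\artanh t=(D-1)\artanh\frac t{k-1}\ge\frac{D-1}{k-1}\,t .
\]
The first inequality follows because $\artanh(t)/t$ is increasing. The second follows from $\artanh(\theta)/\theta\le1/(1-\theta^2)$.
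\end{proof}

Consider bipartite graphs with sides $V^+$ and $V^-$, each of size $n$. The {\it profile} of a $k$-coloring is the pair of vectors recording the proportion of each color in $V^+$ and in $V^-$.

\begin{lem}\label{le-block}
There is a sequence of such graphs $H_n$, with $n\to\infty$, of maximum degree at most $D$ and girth at least $g$, for which the profile of a uniformly random proper $k$-coloring converges in distribution to a uniformly random dominant phase.
\end{lem}

\begin{proof}
Let $\ell:=D^g$ and $\psi^*:=\max\psi$. Call a $D$-tuple of matchings between $V^+$ and $V^-$ {\it admissible} if each has at least $n-k^2\ell$ edges, they are edge-disjoint, and their union has girth at least $g$. We count pairs consisting of an admissible tuple and a proper $k$-coloring of its union.

First ignore the last two conditions on the tuple. Prescribe the profile and, for each $r\in[D]$, the size of the $r$-th matching and the distribution $\mu^{(r)}$ of the color pairs on its edges. When these data are feasible, the marginals of each $\mu^{(r)}$ are within $O(1/n)$ of the profile. By Stirling's formula, the number of pairs with these data is
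\begin{equation}\label{eq-count}
(n!)^D\exp\Big(\frac nD\sum_{r=1}^D\psi(\mu^{(r)})+o(n)\Big),
\end{equation}
uniformly in the data. There are $n^{O(1)}$ choices of data. Fix $\epsilon>0$. As $\psi$ is continuous on a compact set, there is $\zeta>0$ such that, for large $n$, at most $(n!)^De^{(\psi^*-\zeta)n}$ pairs have a profile at distance at least $\epsilon$ from every dominant phase.

For a lower bound on the total number of pairs, take a maximizer $\mu$ of $\psi$. Choose nonnegative integers $n_{ij}=n\mu_{ij}+O(1)$, for $i\ne j$, with sum $n$. Choose any coloring of $V^+\cup V^-$ whose class sizes on the two sides are the row and column sums of $(n_{ij})$. Build the $D$ matchings in turn, each as follows. Split the class of color $i$ in $V^+$ into sets $X_{ij}$, and the class of color $j$ in $V^-$ into sets $Y_{ij}$, with $|X_{ij}|=|Y_{ij}|=n_{ij}$. Go through all but the last $\ell$ vertices of $X_{ij}$ in a fixed order. Match each to a vertex of $Y_{ij}$ that is not yet used by this matching and is at distance at least $g$ from it in the current union.

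The distance condition excludes at most $\ell$ vertices at each step. So there are at least $(\max\{n_{ij}-\ell,0\})!\ge n_{ij}!\,n^{-\ell}$ choices for the edges between $X_{ij}$ and $Y_{ij}$. Each resulting matching arises from $O(1)$ splittings, since it leaves only $O(1)$ vertices uncovered. Compared with arbitrary perfect matchings having the counts $n_{ij}$, we have therefore lost a factor of $n^{O(1)}$. All resulting tuples are admissible. By (\ref{eq-count}), the total number of pairs is at least $(n!)^De^{\psi^*n-o(n)}$.

Consequently, for large $n$ there is an admissible tuple for which all but an exponentially small proportion of the proper colorings have a profile within $\epsilon$ of a dominant phase. Let $\epsilon\to0$. The limiting distribution is uniform because the permutations of the colors act transitively on $\B$.
\end{proof}

A {\it pattern} consists of a finite set $X$ of {\it nodes}, a $k$-set $S_x$ for each node $x$, and a finite multiset of {\it links} $(x,\iota;x',\iota')$, where $x\ne x'$ are nodes and $\iota,\iota'\in\{+,-\}$. A {\it state} assigns to each node $x$ a balanced vector $s_x$ indexed by $S_x$. In a given state, the {\it conflict} of a link $(x,\iota;x',\iota')$ is
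\begin{equation}\label{eq-conf}
z:=\frac1{k^2}\sum_{c\in S_x\cap S_{x'}}\big(1+\iota\theta s_x(c)\big)\big(1+\iota'\theta s_{x'}(c)\big).
\end{equation}
The {\it weight} of the state is the product of $1-z$ over all links. Let $w$ be the largest weight of a state, and let $w_0$ be the largest weight after every $S_x$ is replaced by $[k]$.

\begin{lem}\label{le-glue}
If some pattern has $w<w_0$, then there is a $3$-colorable graph $G$ of maximum degree at most $D+1$ and girth at least $g$ with $P_l(G,k)<P(G,k)$. If $\iota\ne\iota'$ for all links, then $G$ can be taken to be bipartite.
\end{lem}

\begin{proof}
Fix a positive integer $K$ with $w^K<|\B|^{-|X|}w_0^K$. Take a separate copy of $H_n$ for each node $x$, and let $L$ give the list $S_x$ to all its vertices. For each link $(x,\iota;x',\iota')$, add $K$ edges between side $\iota$ of the copy for $x$ and side $\iota'$ of the copy for $x'$, choosing all ends independently and uniformly. Call the result $G$.

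Given proper colorings of the copies, a new edge is monochromatic with probability equal to the inner product of the two relevant vectors of color proportions. These events are independent. By Lemma~\ref{le-block}, the expectation of $P(G,L)/P(H_n,k)^{|X|}$ therefore tends to the average, over all states, of the $K$-th power of the weight. The same applies when all lists are $[k]$. Hence
\[
\lim_{n\to\infty}\Ex\,\frac{P(G,k)-P(G,L)}{P(H_n,k)^{|X|}}\ge|\B|^{-|X|}w_0^K-w^K>0 .
\]
The ratio on the left lies in $[-1,1]$. With probability $1-o(1)$, the chosen ends are pairwise at distance at least $g$ in the disjoint union of the copies. So for large $n$, some outcome has this property and satisfies $P(G,L)<P(G,k)$.

For that outcome the new edges form a matching, so the maximum degree is at most $D+1$. A cycle through a new edge contains a path within one copy between two chosen ends, so the girth is at least $g$. Color all $+$ sides with color $1$ and all $-$ sides with color $2$, and then recolor one end of each new edge with color $3$. This coloring is proper. If $\iota\ne\iota'$ for all links, no recoloring is needed.
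\end{proof}

\section{Proving Theorems~\ref{th2} and~\ref{th3}}\label{sec6}

In this section, we apply Lemma~\ref{le-glue} with $D=\Delta-1$. The next lemma lets a family of nodes record a labeling of their common list. It amounts to the standard description of the automorphisms of the root system $A_{k-1}$.

\begin{lem}\label{le-rigid}
Let $S$ be a $k$-set, and let $s_\beta$, for $\beta\in\B$, be balanced vectors indexed by $S$ with $\langle s_\beta,s_{\beta'}\rangle=\langle\beta,\beta'\rangle$ for all $\beta,\beta'$. Then there are a labeling $\phi$ of $S$ and a sign $\rho$ such that $s_\beta(\phi(i))=\rho\beta(i)$ for all $\beta\in\B$ and $i\in[k]$.
\end{lem}

\begin{proof}
Write $\mathbf e_i$ for the standard unit vectors. Each $\mathbf e_i-\mathbf e_j$ with $i\ne j$ is half the difference of two members of $\B$, so $\B$ spans the space of vectors with sum zero. By hypothesis, $\beta\mapsto s_\beta$ extends to a linear isometry $F$ defined on this space. The vector $F(\mathbf e_i-\mathbf e_j)$ has entries in $\{0,\pm1\}$, sum zero and squared norm $2$. So it has the form $\mathbf e_c-\mathbf e_{c'}$.

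The vectors $F(\mathbf e_i-\mathbf e_k)$, $i<k$, have pairwise inner product $1$. Thus any two of them share their positive position or their negative position, but not both. If one of them shared its positive position with a second and its negative position with a third, then the second and third would have inner product at most $0$. Hence the same alternative holds for all pairs. It follows that $F(\mathbf e_i-\mathbf e_k)=\rho(\mathbf e_{\phi(i)}-\mathbf e_{\phi(k)})$ for a sign $\rho$ and a bijection $\phi:[k]\to S$. Linearity completes the proof.
\end{proof}

Both patterns below contain a set of {\it outer links} of the form $(x,+;x',-)$ with $|S_x\setminus S_{x'}|=1$, closed under exchanging $x$ and $x'$. Let $N$ be their number, and put $z_0:=(1-\theta^2)/k$. When all lists are replaced by $[k]$, an outer link with $s_x=s_{x'}$ has conflict $z_0$.

Now consider a state for the original lists, and let $\bar q$ be the average of $\sum_{c\in S_x\cap S_{x'}}s_x(c)s_{x'}(c)$ over the outer links. The terms of (\ref{eq-conf}) that are linear in $\theta$ cancel when $x$ and $x'$ are exchanged. So the average conflict of the outer links is
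\[
\frac{k-1-\theta^2\bar q}{k^2}=z_0+\frac{\theta^2(k-\bar q)-1}{k^2}.
\]
By the AM--GM inequality,
\begin{equation}\label{eq-crit}
\theta^2(k-\bar q)>1\quad\Longrightarrow\quad\prod_{\text{outer links}}(1-z)<(1-z_0)^N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th2}]
The nodes are the pairs $(S,\beta)$, where $S$ is a $k$-subset of $[2k]$ and $\beta\in\B$. The list of $(S,\beta)$ is $S$. There is one outer link $((S,\beta),+;(T,\beta),-)$ for each $\beta\in\B$ and each ordered pair $(S,T)$ with $|S\setminus T|=1$.

Call a state {\it rigid} if $\langle s_{S,\beta},s_{S,\beta'}\rangle=\langle\beta,\beta'\rangle$ for all $S,\beta,\beta'$. We add {\it inner links} that favor rigid states. For each $S$ and each pair of distinct $\beta,\beta'\in\B$, join $(S,\beta)$ to $(S,\beta')$ by $n_1$ links with signs $(+,+)$ and $n_2$ links with signs $(+,-)$. Put $q:=\langle s_{S,\beta},s_{S,\beta'}\rangle$ and $\kappa:=\theta^2/(k^2-k)$, so that $|\kappa q|<1$. By (\ref{eq-conf}), these links contribute the factor
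\begin{equation}\label{eq-inner}
(1-1/k)^{n_1+n_2}(1-\kappa q)^{n_1}(1+\kappa q)^{n_2}.
\end{equation}
Let $q_0:=\langle\beta,\beta'\rangle$. For the real exponents $n_1=1-\kappa q_0$ and $n_2=1+\kappa q_0$, the logarithm of (\ref{eq-inner}) is strictly concave in $q$ and stationary at $q_0$. By rational approximation and scaling, we can choose positive integers $n_1,n_2$ for which $q_0$ is the unique maximizer among the integers in $[-k,k]$.

With these choices, the inner links contribute the same factor $I>0$ in all rigid states, and at most $\lambda I$ in all other states, for some $\lambda<1$. Repeating every inner link equally many times, we may assume that $\lambda<(1-z_0)^N$. When all lists are replaced by $[k]$, the state $s_{S,\beta}=\beta$ shows that
\[
w_0\ge I(1-z_0)^N .
\]
For the original lists, every state that is not rigid has weight at most $\lambda I<w_0$.

It remains to consider a rigid state. By Lemma~\ref{le-rigid}, each $S$ has a labeling $\phi_S$ and a sign $\rho_S$ with $s_{S,\beta}(\phi_S(i))=\rho_S\beta(i)$. Let $|S\setminus T|=1$ and $d:=d(S,T)$. Of the $k-1$ common colors, $k-d$ have the same label in $S$ and $T$, and $d-1$ do not. For $i\ne j$, the average of $\beta(i)\beta(j)$ over $\B$ is $-1/(k-1)$. Thus
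\[
\frac1{|\B|}\sum_{\beta\in\B}\ \sum_{c\in S\cap T}s_{S,\beta}(c)s_{T,\beta}(c)
=\rho_S\rho_T\Big(k-d-\frac{d-1}{k-1}\Big)\le k-d+1 .
\]
Averaging over $(S,T)$ and applying Lemma~\ref{le-low}, we get $k-\bar q\ge\frac14\lfloor\log_2k\rfloor$. By Lemma~\ref{le-theta} and the hypothesis of the theorem,
\[
\theta^2(k-\bar q)\ge\frac{\Delta-k-1}{\Delta-2}\cdot\frac{\lfloor\log_2k\rfloor}4>1 .
\]
By (\ref{eq-crit}), this state also has weight less than $w_0$. Hence $w<w_0$, and Lemma~\ref{le-glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $k$ be the least even integer with $k\ge0.8\Delta$. As $\Delta\to\infty$, we have $(D-1)/(k-1)\to1.25$. Since $\artanh(0.708)/0.708<1.248$, Lemma~\ref{le-theta} gives $\theta^2>0.708^2>0.501$ for large $\Delta$.

The nodes are the $k$-subsets $S$ of $[k+1]$, each being its own list. The only links are the outer links $(S,+;T,-)$ for all ordered pairs $S\ne T$. Giving all nodes the same vector shows that $w_0\ge(1-z_0)^N$.

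Consider any state for the original lists. Extend each $s_S$ by zero to $[k+1]$, and let $t:=\sum_Ss_S$. The $k+1$ entries of $t$ lie in $[-k,k]$ and sum to zero. As $k$ is even, either at most $k/2$ entries are positive or at most $k/2$ are negative. Hence $\sum_c|t(c)|\le k^2$ and $\|t\|_2^2\le k^3$. Therefore
\[
\bar q=\frac{\|t\|_2^2-k(k+1)}{k(k+1)}\le k-2+\frac1{k+1}.
\]
So $\theta^2(k-\bar q)>1$ for large $\Delta$, and $w<w_0$ by (\ref{eq-crit}). Lemma~\ref{le-glue} now gives a bipartite graph $G$ with the required degree and girth such that $\tau(G)>k\ge0.8\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec7}

Dong and Zhang~\cite{DZ} also conjectured that $P(G,L)>P(G,k)$ whenever $k\ge\tau(G)$ and some two adjacent vertices have different lists. Theorem~\ref{th1} gives this strict inequality for all graphs and all values of $k$ that it covers.

Theorem~\ref{th1} does not apply to arbitrary graphs. Its bound on common neighbors, whose exponent $9$ has not been optimized, is needed for the approximate independence in Lemma~\ref{le-two}. We expect that without this bound the complete graph is extremal.

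\begin{con}
$\tau(G)\le\Delta(G)+1$ for every graph $G$, where $\Delta(G)$ is the maximum degree of $G$.
\end{con}

The inner links with signs $(+,+)$ in the proof of Theorem~\ref{th2} are the reason why those graphs need a third color. They force a state to label each list completely, and this produces the factor $\ln k$. In the bipartite pattern a state only splits each list into two halves, and the corresponding factor is bounded. This suggests that bipartite graphs have a smaller leading constant.

\begin{con}
There is a constant $\epsilon>0$ such that $\tau(G)\le(1-\epsilon)\Delta(G)$ for every bipartite graph $G$ of sufficiently large maximum degree.
\end{con}

By Theorem~\ref{th3}, such a constant cannot exceed $0.2$.

\end{document}
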